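\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Toric characteristic classes by cutting and averaging]{Characteristic classes of toric varieties\\ by cutting and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give elementary proofs of the two principal formulae of Maxim and Sch\"urmann for characteristic classes of singular toric varieties. First, we derive their orbit formula for the motivic Chern and Hirzebruch classes of any torus-invariant closed subset from the defining properties of these classes. Hodge theory, vanishing theorems, the Cohen--Macaulay property and Grothendieck duality are not needed. The proof expands one product and uses the fact that a segment with ends on opposite sides of a hyperplane meets it. Secondly, we deduce their formula for simplicial toric varieties by averaging Todd classes, without the quotient construction or the Lefschetz--Riemann--Roch theorem.
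\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Toric varieties turn questions about lattice points into questions about characteristic classes. The Todd class counts the lattice points of a polytope, and Maxim and Sch\"urmann \cite{MS} showed that the Hirzebruch class counts them with weights recording the faces on which they lie. Most polytopes give singular varieties, so these classes have to be computed in the presence of singularities.

Let $X_\Sig$ be the complex toric variety of a fan $\Sig$ in a lattice $N$ of rank $d$, with dual lattice $M$. A cone $\sig\in\Sig$ determines an orbit $O_\sig$, with closure $V_\sig$. The torus-invariant closed subsets of $X_\Sig$ are the unions $X_{\Sig'}=\bigcup_{\sig\in\Sig'}O_\sig$ with $\Sig'\subseteq\Sig$ {\it star-closed}, meaning that every cone with a face in $\Sig'$ belongs to $\Sig'$.

We are concerned with the motivic Chern class $mC_y(X)\in G_0(X)[y]$ and the un-normalized and normalized Hirzebruch classes $T_{y*}(X),\widehat T_{y*}(X)\in H_*(X)\otimes\bQ[y]$ of \cite{BSY}. Here $G_0$ is the Grothendieck group of coherent sheaves, and $H_i$ is either $CH_i$ or $H^{BM}_{2i}$. We write $(-)^\vee$ for multiplication by $(-1)^i$ on $H_i$.

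\medskip
\noindent{\bf The orbit formula via hyperplane cuts.}\\
Our first aim is to prove the main theorem of \cite{MS} (see Theorem \ref{orbit}).

\begin{thm}[{\cite[Thm.~1.1]{MS}}]\label{main}
Let $\Sig$ be any fan, $\Sig'\subseteq\Sig$ a star-closed subset, and $X=X_{\Sig'}$. For $\sig\in\Sig'$, let $k_\sig:V_\sig\hookrightarrow X$ be the inclusion and $\omega_{V_\sig}$ the canonical sheaf. Then
\begin{align}
mC_y(X)&=\sum_{\sig\in\Sig'}(1+y)^{\dim O_\sig}\,(k_\sig)_*[\omega_{V_\sig}],\label{m1}\\
T_{y*}(X)&=\sum_{\sig\in\Sig'}(1+y)^{\dim O_\sig}\,(k_\sig)_*td_*[\omega_{V_\sig}]\label{m2}\\
&=\sum_{\sig\in\Sig'}(-1-y)^{\dim O_\sig}\,(k_\sig)_*\big(td_*(V_\sig)^\vee\big),\label{m3}\\
\widehat T_{y*}(X)&=\sum_{\sig\in\Sig',\,i}(-1-y)^{\dim O_\sig-i}\,(k_\sig)_*td_i(V_\sig).\label{m4}
\end{align}
\end{thm}

Following Aluffi \cite{Al2}, the proof in \cite{MS} splits $X$ into orbits and resolves their closures. It then calls on three substantial results:
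\begin{enumerate}
\item a formula for $mC_y$ of a normal crossing complement, obtained from mixed Hodge modules or from Du Bois complexes of pairs;
\item the theorem $Rf_*\omega_Y\simeq\omega_V$ for a toric resolution $f:Y\to V$;
\item the duality formula for $td_*$, together with the Cohen--Macaulay property of toric varieties.
\end{enumerate}
The later treatments known to us are equivariant, and use localization \cite[\S11]{W}, \cite{CMSS} or equivariant Hodge modules \cite{MS2}. One could also start from Ishida's sheaves of forms, but this requires his theorem \cite{I} that they compute the Du Bois complex.

We keep the orbit decomposition and the resolution, and use none of (1)--(3). On a smooth toric variety the orbit formula comes down to the identity $(1+yL)-(1-L)=(1+y)L$. To descend from a resolution we only need an equality in $G_0$. For this it suffices to cut a fan by one hyperplane, which is a computation on two affine charts. The same computation applies to the structure sheaf, and so gives the duality between \eqref{m2} and \eqref{m3} as well. The complete proof is Section \ref{proofmain}.

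Both devices have precedents. Inclusion--exclusion over a normal crossing divisor was used by Aluffi \cite{Al1} for Chern classes and by Weber \cite[\S5]{W} for Hirzebruch classes. Reducing subdivisions to hyperplane cuts is known in logarithmic geometry, see \cite[proof of Thm.~12.6.38]{GR} and \cite{MW}, and it parallels the reduction to Laurent coverings in Tate's acyclicity theorem \cite{Ta}. Our point is that these two devices suffice for all of Theorem \ref{main}.

\medskip
\noindent{\bf The simplicial formula via averaging.}\\
Let $u_1,\dots,u_n\in N$ be the primitive generators of the rays of $\Sig$, and $D_1,\dots,D_n$ the corresponding divisors. Suppose that $\Sig$ is simplicial, so that each $D_i$ is $\bQ$-Cartier and has a rational Chern class $x_i$. Let $G_\Sig$ be the finite set of $g\in(\bC^*)^n$ such that the $u_i$ with $g_i\ne1$ generate a cone of $\Sig$ of which they are the ray generators, and
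$$\prod_i g_i^{\langle m,u_i\rangle}=1\quad\text{for all }m\in M.$$
In \cite{MS}, $x_i$ and $g_i$ are denoted by $[V_\rho]$ and $a_\rho(g)$. The second principal result of that paper reads as follows.

\begin{thm}[{\cite[Thms.~1.9 and 5.4]{MS}}]\label{simp}
For any simplicial toric variety $X=X_\Sig$,
\begin{align}
T_{y*}(X)&=(1+y)^{d-n}\sum_{g\in G_\Sig}\prod_{i=1}^n\frac{x_i\,(1+yg_ie^{-x_i})}{1-g_ie^{-x_i}}\cap[X],\label{s1}\\
\widehat T_{y*}(X)&=\sum_{g\in G_\Sig}\prod_{i=1}^n\frac{x_i\,(1+yg_ie^{-(1+y)x_i})}{1-g_ie^{-(1+y)x_i}}\cap[X].\label{s2}
\end{align}
\end{thm}

The proof in \cite{MS} combines Ishida's theorem, the Cox quotient construction and the Lefschetz--Riemann--Roch theorem of Edidin and Graham \cite{EG}. A proof by localization at fixed points is given in \cite{CMSS}. We deduce Theorem \ref{simp} from Theorem \ref{main} and one observation (Proposition \ref{avg}): after a natural twist, the Todd classes of the sheaves $\cO_X(\lfloor D\rfloor)$, with $D$ a real invariant divisor, have mean $[X]$.

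This is a homological analogue of the fact that a random translate of a polytope contains on average as many lattice points as its volume. Its proof uses Thomsen's splitting of the toric Frobenius direct image \cite{Th}, applied to all divisors at once as in \cite{Ac}. Separating the components of a Todd class by Frobenius eigenvalues is familiar from local algebra \cite{R}. We have not seen the averaging argument itself elsewhere.

\section{Preliminaries}

\subsection{Characteristic class transformations}
Let $K_0(var/X)$ be the group generated by the classes $[Z\to X]$ of varieties over $X$, subject to $[Z\to X]=[Z'\to X]+[Z\setminus Z'\to X]$ for $Z'\subseteq Z$ closed. By definition \cite[Thm.~2.1]{BSY},
$$mC_y:K_0(var/X)\to G_0(X)[y]$$
is the unique family of homomorphisms which commutes with proper push-forward and for which $mC_y(X):=mC_y[id_X]$ equals $\lambda_y(\Omega^1_X)=\sum_p[\Omega^p_X]y^p$ when $X$ is smooth. Push-forward on $G_0$ is given by $f_*[\cF]=\sum_j(-1)^j[R^jf_*\cF]$.

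The Todd transformation $td_*:G_0(X)\to H_*(X)\otimes\bQ$ of \cite{BFM} has the following standard properties \cite[Thm.~18.3]{F2}. It commutes with proper push-forward, and $td_*[E\otimes\cF]=ch(E)\cap td_*[\cF]$ for $E$ locally free. The class $td_*(X):=td_*[\cO_X]$ has top term $[X]$ for $X$ integral. If $X$ is smooth, with tangent Chern roots $\alpha_j$, then
$$td_*(X)=\prod_jQ(\alpha_j)\cap[X],\qquad Q(\alpha):=\frac{\alpha}{1-e^{-\alpha}}.$$

One sets $T_{y*}=td_*\circ mC_y$, and obtains $\widehat T_{y*}$ by dividing the component in $H_i$ by $(1+y)^i$. We work with Chow groups. The statements in Borel--Moore homology follow by applying the cycle map.

\subsection{Toric background}
We use the following textbook facts; see \cite[\S\S3.2--3.4, Thms.~8.2.3 and 11.1.9]{CLS}. The variety $X_\Sig$ has a dense torus $T$ and affine charts $U_\sig$, with $U_\sig\cap U_\tau=U_{\sig\cap\tau}$. Each $V_\sig$ is a toric variety with torus $O_\sig$ and character lattice $M(\sig):=M\cap\sig^\perp$.

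A {\it refinement} of $\Sig$ is a fan $\Delta$ with the same support, each of whose cones lies in a cone of $\Sig$. It gives a proper morphism $f:X_\Delta\to X_\Sig$ which is the identity on $T$, and $f^{-1}(U_\sig)$ is the union of the $U_\delta$ with $\delta\subseteq\sig$. Every fan has a smooth refinement.

The canonical sheaf of $X_\Sig$ is $\omega=\cO(-\sum_iD_i)$. In terms of the characters $\chi^m$, $m\in M$, we therefore have
\begin{equation}\label{sections}
\Gamma(U_\sig,\cO)=\bigoplus_{m\ge0\text{ on }\sig\setminus\{0\}}\bC\chi^m,\qquad
\Gamma(U_\sig,\omega)=\bigoplus_{m>0\text{ on }\sig\setminus\{0\}}\bC\chi^m.
\end{equation}

\section{Characteristic classes of toric varieties via hyperplane cuts}

\subsection{The orbit formula}\label{proofmain}
We begin with the smooth case.

\begin{prop}\label{smooth}
If $Y$ is a smooth toric variety of dimension $d$ with torus $T$, then
\begin{equation}\label{key}
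mC_y[T\hookrightarrow Y]=(1+y)^d[\omega_Y]\qquad\text{and}\qquad td_*[\omega_Y]=(-1)^d\,td_*(Y)^\vee.
\end{equation}
\end{prop}

\begin{proof}
Since $Y$ is smooth, $G_0(Y)=K^0(Y)$. We compute in the ring $K^0(Y)[[y]]$, where $\lambda_y$ turns sums into products. Put $L_i=[\cO_Y(-D_i)]$ for $1\le i\le n$.

Consider the map $\Omega^1_Y\to M\otimes\cO_Y$, $d\chi^m\mapsto m\otimes\chi^m$. On a chart $\bC^k\times(\bC^*)^{d-k}$ with coordinates $t_j$ it is diagonal with entries $t_1,\dots,t_d$. So it is injective, and pairing with the $u_i$ identifies its cokernel with $\bigoplus_i\cO_{D_i}$. Hence $[\Omega^1_Y]=d-n+\sum_iL_i$.

The $D_i$ meet transversally. For $I\subseteq\{1,\dots,n\}$, the intersection $D_I=\bigcap_{i\in I}D_i$ is thus smooth or empty, and $[\cO_{D_I}]=\prod_{i\in I}(1-L_i)$. By the conormal sequence, $[\Omega^1_{D_I}]$ is the restriction of $d-n+\sum_{i\notin I}L_i$. The projection formula gives
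$$mC_y[D_I\hookrightarrow Y]=(1+y)^{d-n}\prod_{i\in I}(1-L_i)\prod_{i\notin I}(1+yL_i).$$
Since $[T\hookrightarrow Y]=\sum_I(-1)^{|I|}[D_I\hookrightarrow Y]$, we get
$$mC_y[T\hookrightarrow Y]=(1+y)^{d-n}\prod_{i=1}^n\big((1+yL_i)-(1-L_i)\big)=(1+y)^d\prod_{i=1}^nL_i,$$
which is the first identity. The second follows from $ch(\omega_Y)=\prod_je^{-\alpha_j}$ and $e^{-\alpha}Q(\alpha)=Q(-\alpha)$.
\end{proof}

The next statement is classical. We prove it directly from \eqref{sections}.

\begin{prop}\label{cut}
If $f:Y=X_\Delta\to V=X_\Sig$ comes from a refinement, then $f_*[\cO_Y]=[\cO_V]$ and $f_*[\omega_Y]=[\omega_V]$ in $G_0(V)$.
\end{prop}

\begin{proof}
Let $\cF$ stand for $\cO$ (resp.\ $\omega$), and let $E(\sig)$ be the set of $m\in M$ which are nonnegative (resp.\ positive) on $\sig\setminus\{0\}$.

Suppose first that $\Delta$ is the {\it cut} of $\Sig$ by some $h\in M$, that is, the fan of all cones
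$$\sig_+=\sig\cap\{h\ge0\},\qquad\sig_-=\sig\cap\{h\le0\},\qquad\sig_0=\sig\cap\{h=0\}\qquad(\sig\in\Sig).$$
We claim that
$$E(\sig_+)\cap E(\sig_-)=E(\sig),\qquad E(\sig_+)\cup E(\sig_-)=E(\sig_0).$$
Only the inclusion $\supseteq$ in the second equality needs proof. If $m$ lies in neither $E(\sig_+)$ nor $E(\sig_-)$, it is negative (resp.\ nonpositive) at some points $v_\pm\in\sig_\pm\setminus\{0\}$, hence on the segment joining them. This segment lies in the convex set $\sig\setminus\{0\}$ and meets $\{h=0\}$. So $m\notin E(\sig_0)$.

By \eqref{sections}, the claim says that
$$0\to\Gamma(U_\sig,\cF_V)\to\Gamma(U_{\sig_+},\cF_Y)\oplus\Gamma(U_{\sig_-},\cF_Y)\to\Gamma(U_{\sig_0},\cF_Y)\to0$$
is exact. The last two terms form the \v Cech complex of the affine cover $f^{-1}(U_\sig)=U_{\sig_+}\cup U_{\sig_-}$. Hence $f_*\cF_Y=\cF_V$ as sheaves of rational functions, and the higher direct images vanish. This proves the proposition for cuts, and so for compositions of cuts.

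In general, choose $h_1,\dots,h_s\in M$ so that each cone of $\Sig$ and of $\Delta$ is defined by some of the inequalities $h_j\ge0$. Cutting either fan by $h_1,\dots,h_s$ in turn gives the same fan: it consists of the closed cells of the arrangement $\{h_j=0\}$ which lie in the common support. Let $Z$ be its toric variety. Both $p:Z\to Y$ and $f\circ p:Z\to V$ are compositions of cuts, so
$$f_*[\cF_Y]=f_*p_*[\cF_Z]=[\cF_V].\qedhere$$
\end{proof}

Combining the two propositions gives the main result.

\begin{thm}\label{orbit}
The identities \eqref{key} hold for every toric variety. Consequently, formulae \eqref{m1}--\eqref{m4} hold for every $X=X_{\Sig'}$.
\end{thm}

\begin{proof}
Given a toric variety $V$, take $f:Y\to V$ from a smooth refinement and apply $f_*$ to \eqref{key}. This push-forward commutes with $mC_y$, $td_*$ and $(-)^\vee$, and sends $[T\hookrightarrow Y]$ to $[T\hookrightarrow V]$. By Proposition \ref{cut}, the result is \eqref{key} for $V$.

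Now apply $mC_y$ to
$$[id_X]=\sum_{\sig\in\Sig'}(k_\sig)_*[O_\sig\hookrightarrow V_\sig].$$
The first identity of \eqref{key} for the varieties $V_\sig$ gives \eqref{m1}. Applying $td_*$ gives \eqref{m2}, and the second identity turns this into \eqref{m3}. Dividing the component in $H_i$ by $(1+y)^i$ gives \eqref{m4}.
\end{proof}

\subsection{Chern and Todd classes}
Since $\widehat T_{-1*}$ is the rational MacPherson--Chern class \cite{BSY}, setting $y=-1$ in \eqref{m4} gives Ehlers' formula $c_*(X)=\sum_{\sig\in\Sig'}[V_\sig]$, as in \cite{MS}. For $y=0$, the identification with the Todd class is deduced in \cite{MS} from the Du Bois property of $X$. It can also be read off from \eqref{m1}.

\begin{cor}
For $X=X_{\Sig'}$ with its reduced structure, $mC_0(X)=[\cO_X]$. Hence \eqref{m2} and \eqref{m3} at $y=0$ compute $td_*(X)$.
\end{cor}

\begin{proof}
The coordinate ring of $X\cap U_\tau$ has as a basis the $\chi^m$ with $m\ge0$ on $\tau$ and $\tau\cap m^\perp\in\Sig'$. If $\sig$ is minimal in $\Sig'$, then $X\setminus O_\sig$ is closed, and its ideal in $X$ is spanned by the $\chi^m$ with $\tau\cap m^\perp=\sig$. By \eqref{sections} for $V_\sig$, this ideal is $(k_\sig)_*\omega_{V_\sig}$. Induction on $|\Sig'|$ gives $[\cO_X]=\sum_{\sig\in\Sig'}(k_\sig)_*[\omega_{V_\sig}]$.
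\end{proof}

\section{Characteristic classes of simplicial toric varieties via averaging}

In this section $X=X_\Sig$ is simplicial. It need not be complete and may have torus factors. We identify a cone with the set of indices of its rays.

Fix $r\ge1$ such that all $rD_i$ are Cartier. The classes $x_i=\frac1rc_1(\cO_X(rD_i))$ act as commuting nilpotent operators on $H_*(X)\otimes\bC$. For $m\in M$ put $\dv m=(\langle m,u_i\rangle)_i\in\bZ^n$. These are the coefficients of the divisor of $\chi^m$, so $\dv m\cdot x=0$. We recall from \cite[\S5.1]{F1} that the classes $[V_\sig]$ span $H_*(X)$, and that
\begin{equation}\label{int}
\prod_{i\in\sig}x_i\cap[X]=\frac{[V_\sig]}{\mult(\sig)}.
\end{equation}
Here $\mult(\sig)$ is the index of $\sum_{i\in\sig}\bZ u_i$ in its saturation in $N$. Dually, it is the index in $\bZ^\sig$ of the lattice $\Lambda_\sig:=\{(\dv m)|_\sig:m\in M\}$. Note that $r\bZ^\sig\subseteq\Lambda_\sig$, because the $rD_i$ are Cartier.

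\subsection{Sheaves of monomials}
Let $e_1,\dots,e_n$ be the standard basis of $\bR^n$. For $S\subseteq\{1,\dots,n\}$ and $a\in\bR^n$ with $a|_S$ integral, set
$$\cF(a)=\cO_X\Big(-\sum_i\lceil a_i\rceil D_i\Big),\qquad\cF_S(a)=\cF(a)\Big/\sum_{i\in S}\cF(a+e_i).$$
Thus $\Gamma(U_\tau,\cF_S(a))$ is zero if $S\not\subseteq\tau$. Otherwise it has as a basis the $\chi^m$ with
\begin{equation}\label{basis}
\langle m,u_i\rangle=a_i\quad(i\in S),\qquad\langle m,u_i\rangle\ge a_i\quad(i\in\tau\setminus S).
\end{equation}
These bases show the following.
\begin{enumerate}
\item[(a)] For $j\notin S$, the sequence $0\to\cF_S(a+e_j)\to\cF_S(a)\to\cF_{S\cup\{j\}}(a)\to0$ is exact.
\item[(b)] $\cF_S(a)=0$ unless $S$ is a cone and $a|_S\in\Lambda_S$.
\item[(c)] If $\sig$ is a cone and $a|_\sig=0$, then $\cF_\sig(a)$ is a sheaf on $V_\sig$ which restricts to the structure sheaf on $O_\sig$. So $td_*[\cF_\sig(a)]$ has top term $[V_\sig]$. If moreover $a_i=1$ for all $i\notin\sig$, then $\cF_\sig(a)=\omega_{V_\sig}$.
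\end{enumerate}
Multiplication by $\chi^m$ gives $\cF_S(a)\simeq\cF_S(a+\dv m)$, and $\cF_S(a+re_i)\simeq\cF_S(a)\otimes\cO_X(-rD_i)$. Hence the piecewise polynomial function
$$\phi_S(a):=e^{a\cdot x}\cap td_*[\cF_S(a)]$$
is invariant under translation by $\dv M$ and by $r\bZ^n$.

\subsection{The mean Todd class}

\begin{prop}\label{avg}
Let $\sig$ be a cone. The mean of $\phi_\sig$ over the compact torus $\{a\in(\bR/r\bZ)^n:a|_\sig=0\}$ is $[V_\sig]$. Its mean over the integral points of this torus is
$$B_\sig:=\prod_{i\notin\sig}Q(x_i)\cap[V_\sig].$$
\end{prop}

\begin{proof}
Let $A$ be the first mean and $k=\dim V_\sig$. Let $F:X\to X$ be the finite morphism given on every chart by $F^*\chi^m=\chi^{2m}$. Then $F^*x_i=2x_i$. Also $F$ has degree $2^{\dim V_\tau}$ on each $V_\tau$, so $F_*$ is multiplication by $2^j$ on $H_j(X)$.

Choose a set $R$ of $2^k$ representatives for $M(\sig)/2M(\sig)$. For $a|_\sig=0$, write the exponents in the basis \eqref{basis} of $\cF_\sig(2a)$ as $m+2m'$, with $m\in R$ and $m'\in M(\sig)$. The inequality $\langle m+2m',u_i\rangle\ge2a_i$ means $\langle m',u_i\rangle\ge a_i-\frac12\langle m,u_i\rangle$. Therefore
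$$F_*\cF_\sig(2a)\simeq\bigoplus_{m\in R}\cF_\sig\big(a-\tfrac12\dv m\big).$$
Apply $td_*$ and multiply by $e^{a\cdot x}$. By the projection formula and $\dv m\cdot x=0$,
$$F_*\phi_\sig(2a)=\sum_{m\in R}\phi_\sig\big(a-\tfrac12\dv m\big).$$
Doubling and translation preserve means on a compact torus, so $F_*A=2^kA$. Hence $A$ is concentrated in dimension $k$, and $A=[V_\sig]$ by (c).

Finally, write $a=b-s$ with $b$ integral and $0\le s_i<1$. Then $\phi_\sig(a)=e^{-s\cdot x}\cap\phi_\sig(b)$. Since $\int_0^1e^{-s_ix_i}\,ds_i=Q(x_i)^{-1}$, the second statement follows from the first.
\end{proof}

\subsection{The simplicial formula}
Let $\mu_r$ be the group of $r$-th roots of unity, and expand the periodic function $\phi_\emptyset$ on $\bZ^n$ in its finite Fourier series:
$$\phi_\emptyset(a)=\sum_{g\in\mu_r^n}g^a\,c_g,\qquad c_g\in H_*(X)\otimes\bC.$$
In the term indexed by $g$, abbreviate $z_i=g_ie^{-x_i}$. By (a) and induction on $|S|$,
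\begin{equation}\label{four}
td_*[\cF_S(a)]=\sum_{g\in\mu_r^n}z^a\prod_{i\in S}(1-z_i)\cap c_g\qquad(a\in\bZ^n).
\end{equation}
Note that $G_\Sig\subseteq\mu_r^n$, since $r\bZ^\sig\subseteq\Lambda_\sig$ for every cone $\sig$. As $td_*(X)=\sum_gc_g$, the next result contains the Todd class formula of Brion--Vergne \cite{BV} and Edidin--Graham \cite{EG}.

\begin{prop}\label{coef}
We have $c_g=\prod_{i=1}^n\frac{x_i}{1-z_i}\cap[X]$ if $g\in G_\Sig$, and $c_g=0$ otherwise.
\end{prop}

\begin{proof}
Let $S=\{i:g_i\ne1\}$, so that $\prod_{i\in S}(1-z_i)$ is invertible. By \eqref{four} and Fourier inversion, $\prod_{i\in S}(1-z_i)\cap c_g$ is the mean of $g^{-a}\phi_S(a)$ over $a\in(\bZ/r\bZ)^n$. If $S$ is not a cone, this is zero by (b).

Suppose $S=\sig$ is a cone. The factor $g^{-a}$ depends only on $a|_\sig$, so we first average $\phi_\sig(a)$ over the other coordinates. If $a|_\sig\notin\Lambda_\sig$, we get zero by (b). If $a|_\sig\in\Lambda_\sig$, a translation by $\dv M$ makes $a|_\sig=0$, and we get $B_\sig$ by Proposition \ref{avg}. Averaging now over $a|_\sig$ gives zero unless the character $g$ is trivial on $\Lambda_\sig$, that is, unless $g\in G_\Sig$. In that case it gives
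$$\prod_{i\in\sig}(1-z_i)\cap c_g=\frac{B_\sig}{\mult(\sig)}=\prod_{i\notin\sig}\frac{x_i}{1-z_i}\prod_{i\in\sig}x_i\cap[X],$$
by \eqref{int} and because $z_i=e^{-x_i}$ for $i\notin\sig$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simp}]
By (b) and (c), formula \eqref{m2} can be written as a sum over all subsets $S\subseteq\{1,\dots,n\}$. Using \eqref{four}, we obtain
\begin{align*}
T_{y*}(X)&=\sum_S(1+y)^{d-|S|}\,td_*\Big[\cF_S\Big(\sum_{i\notin S}e_i\Big)\Big]\\
&=(1+y)^{d-n}\sum_g\sum_S\,\prod_{i\in S}(1-z_i)\prod_{i\notin S}\big((1+y)z_i\big)\cap c_g\\
&=(1+y)^{d-n}\sum_g\prod_{i=1}^n(1+yz_i)\cap c_g.
\end{align*}
Proposition \ref{coef} turns this into \eqref{s1}. Normalization replaces $[X]$ by $(1+y)^{-d}[X]$ and each $x_i$ by $(1+y)x_i$, which gives \eqref{s2}.
\end{proof}

\end{document}
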